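\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\Dl}{\Delta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ind}{\mathbf 1}

\title[Short proofs of quenched perturbation formulae]{Short proofs of the quenched perturbation formula and extreme value law for random open systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

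\begin{abstract}
Atnip, Froyland, Gonz\'alez-Tokman and Vaienti proved a first-order formula for the leading Lyapunov multipliers of a perturbed operator cocycle, and a quenched extreme value law for random open systems. We give short, self-contained proofs of both, under fewer hypotheses. The formula is obtained by evaluating one functional on one vector in two ways. The extreme value law then follows from the formula, a one-line bound on the multipliers, and the ergodic theorem. A further short argument shows that the law does not require the spectral estimates to be uniform in the random parameter.
\end{abstract}

\maketitle

\section{Introduction}

Consider a map whose transfer operator has a simple leading eigenvalue $\lm_0$ and a spectral gap. Discarding the orbits that enter a small hole $H_\ep$ perturbs the operator, and under a uniform Lasota--Yorke inequality the gap persists \cite{KL99}. Keller and Liverani \cite{KL09} showed that the new leading eigenvalue satisfies $\lm_0-\lm_\ep=(\theta+o(1))\Dl_\ep$, where $\Dl_\ep$ measures the perturbation and $\theta$ accounts for quick returns to the hole. The probability of avoiding the hole for $N$ steps is close to $(\lm_\ep/\lm_0)^N$, and from this Keller \cite{K12} derived an extreme value law with extremal index $\theta$.

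Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGTV} extended both results to cocycles. Their theory was incorporated into the memoir \cite{AFGTVb}, and has been applied to compound Poisson limits \cite{AFGTVc} and to random metastable maps \cite{GTP}. We reprove their main perturbation theorem, its version for open systems, and their extreme value law. We keep their notation, but use none of their results. Their construction of the spectral data for interval maps and their limit theorems for closed systems are separate matters, which we do not treat.

\subsection{Perturbations of operator cocycles and random open systems}

Let $\sg:\Om\to\Om$ be invertible, and let $\lm_{\om,\ep}$ be the leading multipliers of a family of cocycles $\cL^n_{\om,\ep}=\cL_{\sg^{n-1}\om,\ep}\circ\dots\circ\cL_{\om,\ep}$. The following is \cite[Theorem~2.2]{AFGTV}; see Theorem~\ref{thm:A} for the full statement.

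\begin{quote}
\textbf{Theorem A:} Assume (P1)--(P9) of Section~\ref{sec:seq}. At each $\om$ with $\Dl_{\om,\ep}>0$ for all $\ep>0$,
\[
\lim_{\ep\to0}\frac{\lm_{\om,0}-\lm_{\om,\ep}}{\Dl_{\om,\ep}}
=1-\sum_{k=0}^\infty\hat q^{(k)}_{\om,0}=:\theta_{\om,0}.
\]
\end{quote}

Our proof, like that of \cite{AFGTV}, uses the idea of Keller and Liverani of applying $n$ perturbed operators to the unperturbed eigenfunction and telescoping. In both earlier papers the perturbed operators are divided by their own multipliers. The unknown differences $\lm_{\om,0}-\lm_{\om,\ep}$ then enter every term of the telescoping sum, and produce a second sum that must be separated and estimated. We divide by the \emph{unperturbed} multipliers. The terms are then exactly the $\hat q^{(k)}_{\om,\ep}$, and there is no second sum. Condition (P1) and the first clause of (P6), which were there to control it, are not needed.

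When the perturbation comes from random holes $H_{\om,\ep}$, one obtains \cite[Theorem~4.6]{AFGTV}, which is Theorem~\ref{thm:open} below.

\begin{quote}
\textbf{Corollary A:} For a random open system satisfying (R1)--(R5) of Section~\ref{sec:open}, and for almost every $\om$ whose holes all have positive measure,
\[
\lim_{\ep\to0}\frac{1-\lm_{\om,\ep}/\lm_{\om,0}}{\mu_{\om,0}(H_{\om,\ep})}=\theta_{\om,0}.
\]
\end{quote}

\subsection{Quenched extreme value theory}

Now let $H_{\om,\ep_N}$ be the set where an observation $h_\om$ exceeds a threshold $z_{\om,N}$, chosen so that $N\mu_{\om,0}(H_{\om,\ep_N})\to t_\om$. Let $X_{\om,N-1,\ep_N}$ be the event that none of the first $N$ observations exceeds its threshold. The next result, Theorem~\ref{thm:B} below, contains \cite[Theorem~5.5]{AFGTV}.

\begin{quote}
\textbf{Theorem B:} Assume (R1)--(R5), with the bound $K_\om$ in (R2) constant, and assume (S) of Section~\ref{sec:evt}. For almost every $\om$, the probability of $X_{\om,N-1,\ep_N}$ under either $\nu_{\om,0}$ or $\mu_{\om,0}$ converges to $\exp(-\int_\Om t_\om\theta_{\om,0}\,dm)$.
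\end{quote}

The difficulty is that Corollary A concerns one fiber, while the event involves a growing number of fibers. In \cite{AFGTV} this is handled by returning to the expansion behind Theorem A. The authors prove a version of (P7) that is uniform in $\om$, and then control each of three terms along orbits. We avoid all of these estimates. The functions $N(1-\lm_{\om,\ep_N}/\lm_{\om,0})$ are bounded, and for bounded functions pointwise convergence already passes to ergodic averages. This last fact is due to Maker \cite{M40} (see also \cite{B57}), and we include its short proof.

In Section~\ref{sec:nonunif}, which is not needed for the results above, we show that Theorem B remains true when $K_\om$ is only measurable and finite. That argument uses a one-step recursion for survival probabilities, in the manner of \cite{HSV,RSV}. Auer \cite{A26} has proved a quenched Poisson limit theorem that likewise needs no integrability of the random constants, for aperiodic systems that are mixing of all orders at a stretched exponential rate.

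\section{The sequential perturbation formula}\label{sec:seq}

Let $\Om$ be a set and $\sg:\Om\to\Om$ a bijection. For $\om\in\Om$ and $0\le\ep\le\ep_0$, let $\cL_{\om,\ep}:\cB_\om\to\cB_{\sg\om}$ be a linear map between normed spaces. The positive values of $\ep$ may also be restricted to a sequence tending to $0$. A superscript $n$ denotes composition or multiplication along the orbit, so that $\lm^n_{\om,\ep}=\lm_{\om,\ep}\cdots\lm_{\sg^{n-1}\om,\ep}$. The hypotheses of \cite{AFGTV} are as follows, for each $\om$.

\begin{itemize}
\item[(P1)] $\sup_\ep\|\cL_{\om,\ep}\|<\infty$.
\item[(P2)] There are $\lm_{\om,\ep}\in\mathbb C\setminus\{0\}$, vectors $\phi_{\om,\ep}\in\cB_\om$ and linear functionals $\nu_{\om,\ep}$ on $\cB_\om$ with
\[
\cL_{\om,\ep}\phi_{\om,\ep}=\lm_{\om,\ep}\phi_{\sg\om,\ep},\qquad
\nu_{\sg\om,\ep}\circ\cL_{\om,\ep}=\lm_{\om,\ep}\nu_{\om,\ep},\qquad
\nu_{\om,0}(\phi_{\om,\ep})=1.
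\]
\item[(P3)] The operator $Q_{\om,\ep}f:=\lm_{\om,\ep}^{-1}\cL_{\om,\ep}f-\nu_{\om,\ep}(f)\phi_{\sg\om,\ep}$ satisfies $Q_{\om,\ep}\phi_{\om,\ep}=0$ and $\nu_{\sg\om,\ep}\circ Q_{\om,\ep}=0$.
\item[(P4)] $\sup_\ep\|\phi_{\om,\ep}\|_{\cB_\om}<\infty$.
\end{itemize}
Define
\[
\ell_{\om,\ep}:=\nu_{\sg\om,0}\circ(\cL_{\om,0}-\cL_{\om,\ep}),\qquad
\Dl_{\om,\ep}:=\ell_{\om,\ep}(\phi_{\om,0}),\qquad
\eta_{\om,\ep}:=\|\ell_{\om,\ep}\|.
\]
\begin{itemize}
\item[(P5)] $\eta_{\om,\ep}\to0$ as $\ep\to0$.
\item[(P6)] If $\Dl_{\om,\ep}>0$ for all $\ep>0$, then $\limsup_{\ep\to0}\eta_{\om,\ep}/\Dl_{\om,\ep}<\infty$. If $\ep_1>0$ and $\Dl_{\om,\ep}=0$ for all $\ep\le\ep_1$, then $\eta_{\om,\ep}=0$ for all $\ep\le\ep_1$.
\item[(P7)] $\nu_{\om,\ep}(\phi_{\om,0})\to1$ as $\ep\to0$.
\end{itemize}
The last two conditions concern only those $\om$ with $\Dl_{\om,\ep}>0$ for all $\ep>0$. For such $\om$ write $\om_k:=\sg^{-k}\om$ and set
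\[
r_{\om,\ep,n}:=\frac{\ell_{\om,\ep}(Q^n_{\om_n,\ep}\phi_{\om_n,0})}{\Dl_{\om,\ep}},
\qquad
\hat q^{(k)}_{\om,\ep}:=
\frac{\ell_{\om,\ep}\big(\cL^k_{\om_k,\ep}(\cL_{\om_{k+1},0}-\cL_{\om_{k+1},\ep})\phi_{\om_{k+1},0}\big)}
{\lm^{k+1}_{\om_{k+1},0}\,\Dl_{\om,\ep}}.
\]
\begin{itemize}
\item[(P8)] $\rho_{\om,n}:=\limsup_{\ep\to0}|r_{\om,\ep,n}|$ tends to $0$ as $n\to\infty$.\footnote{The modulus is not printed in \cite{AFGTV}. The quantity may be complex, and the condition is used there in this sense.}
\item[(P9)] $\hat q^{(k)}_{\om,0}:=\lim_{\ep\to0}\hat q^{(k)}_{\om,\ep}$ exists for every $k\ge0$.
\end{itemize}
We write $\theta_{\om,0,n}:=1-\sum_{k=0}^{n-1}\hat q^{(k)}_{\om,0}$ and $\Lm^n_{\om,\ep}:=\lm^n_{\om,\ep}/\lm^n_{\om,0}$.

Two standard identities follow from (P2) and (P3). The first is
\begin{equation}\label{eq:basic}
\ell_{\om,\ep}(\phi_{\om,\ep})
=\lm_{\om,0}\,\nu_{\om,0}(\phi_{\om,\ep})-\lm_{\om,\ep}\,\nu_{\sg\om,0}(\phi_{\sg\om,\ep})
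=\lm_{\om,0}-\lm_{\om,\ep}.
\end{equation}
The second follows by induction on $n\ge1$, using $\nu_{\sg\om,\ep}\circ Q_{\om,\ep}=0$:
\begin{equation}\label{eq:spec}
(\lm^n_{\om,0})^{-1}\cL^n_{\om,\ep}f
=\Lm^n_{\om,\ep}\big(\nu_{\om,\ep}(f)\,\phi_{\sg^n\om,\ep}+Q^n_{\om,\ep}f\big).
\end{equation}
The main step makes no use of the norms.

\begin{lemma}\label{lem:key}
Assume \textup{(P2)}, \textup{(P3)}, \textup{(P7)} and \textup{(P9)}, and that $\lm_{\om,\ep}\to\lm_{\om,0}$ on every fiber. If $\Dl_{\om,\ep}>0$ for all $\ep>0$, then for every $n\ge1$
\begin{equation}\label{eq:key}
\limsup_{\ep\to0}\left|\frac{\lm_{\om,0}-\lm_{\om,\ep}}{\Dl_{\om,\ep}}-\theta_{\om,0,n}\right|=\rho_{\om,n}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell_{\om,\ep}$ and $\Dl=\Dl_{\om,\ep}$, and put
\[
u_k:=(\lm^k_{\om_k,0})^{-1}\cL^k_{\om_k,\ep}\phi_{\om_k,0}\in\cB_\om .
\]
We compute $\ell(u_n)$ in two ways. Since $\phi_{\om_k,0}=\lm_{\om_{k+1},0}^{-1}\cL_{\om_{k+1},0}\phi_{\om_{k+1},0}$, we have
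\[
u_k-u_{k+1}=(\lm^{k+1}_{\om_{k+1},0})^{-1}\cL^k_{\om_k,\ep}(\cL_{\om_{k+1},0}-\cL_{\om_{k+1},\ep})\phi_{\om_{k+1},0}.
\]
Thus $\ell(u_k-u_{k+1})=\Dl\,\hat q^{(k)}_{\om,\ep}$. As $\ell(u_0)=\Dl$, summing gives
\begin{equation}\label{eq:first}
\frac{\ell(u_n)}{\Dl}=1-\sum_{k=0}^{n-1}\hat q^{(k)}_{\om,\ep}.
\end{equation}
On the other hand, \eqref{eq:spec} and \eqref{eq:basic} give
\begin{equation}\label{eq:second}
\frac{\ell(u_n)}{\Dl}
=\Lm^n_{\om_n,\ep}\left(\nu_{\om_n,\ep}(\phi_{\om_n,0})\,\frac{\lm_{\om,0}-\lm_{\om,\ep}}{\Dl}+r_{\om,\ep,n}\right).
\end{equation}
Fix $n$ and let $\ep\to0$. Then \eqref{eq:first} tends to $\theta_{\om,0,n}$, while $\Lm^n_{\om_n,\ep}$ and $\nu_{\om_n,\ep}(\phi_{\om_n,0})$ tend to $1$. Solving \eqref{eq:second} for the difference quotient yields
\[
\frac{\lm_{\om,0}-\lm_{\om,\ep}}{\Dl}=\theta_{\om,0,n}+o(1)-(1+o(1))\,r_{\om,\ep,n}.\qedhere
\]
\end{proof}

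\begin{theorem}\label{thm:A}
Assume \textup{(P2)--(P5)} and \textup{(P7)}, and fix $\om\in\Om$.
\begin{enumerate}
\item If $\Dl_{\om,\ep}=0$ for all $\ep\le\ep_1$ and the second clause of \textup{(P6)} holds, then $\lm_{\om,\ep}=\lm_{\om,0}$ for all $\ep\le\ep_1$.
\item If $\Dl_{\om,\ep}>0$ for all $\ep>0$ and \textup{(P8)}, \textup{(P9)} hold, then the series defining $\theta_{\om,0}$ converges and $(\lm_{\om,0}-\lm_{\om,\ep})/\Dl_{\om,\ep}\to\theta_{\om,0}$ as $\ep\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:basic}, $|\lm_{\om,0}-\lm_{\om,\ep}|\le\eta_{\om,\ep}\|\phi_{\om,\ep}\|_{\cB_\om}$. This proves (1). With (P4) and (P5) it also gives $\lm_{\om,\ep}\to\lm_{\om,0}$ on every fiber, so Lemma~\ref{lem:key} applies in case (2). The triangle inequality gives $|\theta_{\om,0,n}-\theta_{\om,0,n'}|\le\rho_{\om,n}+\rho_{\om,n'}$, so $\theta_{\om,0,n}$ converges by (P8). Now let $n\to\infty$ in \eqref{eq:key}.
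\end{proof}

\begin{remark}
Since \eqref{eq:key} is an equality, (P8) is also necessary for the conclusion of (2), given the other hypotheses.
\end{remark}

\section{Random open systems}\label{sec:ros}

We recall the parts of the setting of \cite[Section~3]{AFGTV} that we need. The map $\sg$ is now an invertible, ergodic, measure-preserving transformation of a probability space $(\Om,\mathcal F,m)$. A measurable family of maps $T_\om:\cJ_{\om,0}\to\cJ_{\sg\om,0}$ and weights $g_{\om,0}$ define transfer operators
\[
\cL_{\om,0}f(x)=\sum_{T_\om y=x}g_{\om,0}(y)f(y).
\]
There is a random probability measure $\nu_{\om,0}$ that is conformal, meaning that $\nu_{\sg\om,0}(\cL_{\om,0}f)=\lm_{\om,0}\nu_{\om,0}(f)$ for bounded measurable $f$. The spaces $\cB_\om\subseteq L^\infty(\nu_{\om,0})$ contain $\ind$, and $\|\cdot\|_\infty$ denotes the norm of $L^\infty(\nu_{\om,0})$ on the relevant fiber. There is a measurable family of probability densities $\phi_{\om,0}\in\cB_\om$ with $\cL_{\om,0}\phi_{\om,0}=\lm_{\om,0}\phi_{\sg\om,0}$. The measures $\mu_{\om,0}:=\phi_{\om,0}\nu_{\om,0}$ then satisfy $\mu_{\om,0}\circ T_\om^{-1}=\mu_{\sg\om,0}$.

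The holes $H_{\om,\ep}\subseteq\cJ_{\om,0}$ are the fibers of jointly measurable sets that decrease as $\ep\downarrow0$. The open operators $\cL_{\om,\ep}:\cB_\om\to\cB_{\sg\om}$ and the surviving sets are
\[
\cL_{\om,\ep}f:=\cL_{\om,0}(\ind_{H_{\om,\ep}^c}f),\qquad
X_{\om,n,\ep}:=\{x:T^j_\om x\notin H_{\sg^j\om,\ep}\text{ for }0\le j\le n\},
\]
with $X_{\om,-1,\ep}=\cJ_{\om,0}$. For $f\in\cB_\om$ and measurable $A\subseteq\cJ_{\sg^n\om,0}$, conformality gives
\begin{equation}\label{eq:dual}
\int_{X_{\om,n-1,\ep}\cap T_\om^{-n}A}f\,d\nu_{\om,0}
=(\lm^n_{\om,0})^{-1}\int_A\cL^n_{\om,\ep}f\,d\nu_{\sg^n\om,0}.
\end{equation}

\subsection{The terms of the perturbation formula}

Put $p_{\om,\ep}:=\mu_{\om,0}(H_{\om,\ep})$, and let $\Om_+$ be the set of $\om$ with $p_{\om,\ep}>0$ for all $\ep>0$. By conformality,
\begin{equation}\label{eq:ell}
\ell_{\om,\ep}(f)=\lm_{\om,0}\,\nu_{\om,0}(\ind_{H_{\om,\ep}}f),\qquad
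\Dl_{\om,\ep}=\lm_{\om,0}\,p_{\om,\ep}.
\end{equation}
For $\om\in\Om_+$ it follows in the same way that
\[
\hat q^{(k)}_{\om,\ep}=p_{\om,\ep}^{-1}\,
\mu_{\om_{k+1},0}\Big(H_{\om_{k+1},\ep}\cap T_{\om_{k+1}}^{-1}X_{\om_k,k-1,\ep}\cap T_{\om_{k+1}}^{-(k+1)}H_{\om,\ep}\Big).
\]
This is the probability, given a visit to $H_{\om,\ep}$, that the previous visit to a hole occurred exactly $k+1$ steps earlier. Pulled back to the fiber $\om_n$, these events are disjoint for $0\le k<n$. Hence
\begin{equation}\label{eq:qpos}
\hat q^{(k)}_{\om,\ep}\ge0\qquad\text{and}\qquad\sum_{k=0}^{n-1}\hat q^{(k)}_{\om,\ep}\le1 .
\end{equation}

\section{The quenched perturbation formula for random open systems}\label{sec:open}

We assume the following for $m$-a.e.\ $\om$ and all small $\ep$. After discarding the orbit of a null set, we may suppose that they hold for every $\om$.

\begin{itemize}
\item[(R1)] Conditions (P2) and (P3) hold, with the data of Section~\ref{sec:ros} at $\ep=0$, and $\om\mapsto\lm_{\om,\ep}$ is positive and measurable.
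\item[(R2)] There is a measurable $K:\Om\to[1,\infty)$ such that $\|\phi_{\om,0}\|_{\cB_\om}\le K_\om$ and, $\nu_{\om,0}$-a.e., $\phi_{\om,0}\ge K_\om^{-1}$ and $0\le\phi_{\om,\ep}\le K_\om$.
\item[(R3)] There are numbers $\alpha_\om(n)$, measurable in $\om$ and tending to $0$ as $n\to\infty$, such that $\sup_\ep\|Q^n_{\om,\ep}f\|_\infty\le\alpha_\om(n)\|f\|_{\cB_\om}$ for $f\in\{\ind,\phi_{\om,0}\}$.
\item[(R4)] $p_{\om,\ep}\to0$ as $\ep\to0$.
\item[(R5)] If $\om\in\Om_+$, then $\hat q^{(k)}_{\om,0}=\lim_{\ep\to0}\hat q^{(k)}_{\om,\ep}$ exists for every $k\ge0$.
\end{itemize}

\begin{remark}\label{rem:compare}
These conditions follow from those of \cite[Section~4]{AFGTV}. In the labels used there, (C2) and (C3) give (R1); (C5) and (C7) give (R2); (C5) and (C6) give (R4); and (C8) is (R5). The first inequality of (C4) gives (R3), after absorbing its constants for the two choices of $f$ into $\alpha_\om(n)$.
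\end{remark}

Let $d_{\om,\ep}:=1-\lm_{\om,\ep}/\lm_{\om,0}$. From \eqref{eq:basic}, \eqref{eq:ell} and (R2) we get
\begin{equation}\label{eq:d}
\nu_{\om,0}(H_{\om,\ep})\le K_\om\,p_{\om,\ep},\qquad
0\le d_{\om,\ep}=\nu_{\om,0}(\ind_{H_{\om,\ep}}\phi_{\om,\ep})\le K_\om^2\,p_{\om,\ep}.
\end{equation}
In particular, $\lm_{\om,\ep}\to\lm_{\om,0}$ by (R4). The next lemma compares survival probabilities with multipliers. Its derivation of (P7) follows that of \cite[Lemma~4.5]{AFGTV}.

\begin{lemma}\label{lem:surv}
Assume \textup{(R1)--(R4)}. Then \textup{(P7)} holds, and for each $\om$
\[
\frac{\nu_{\om,0}(X_{\om,n-1,\ep})}{\Lm^n_{\om,\ep}}\to1
\quad\text{and}\quad
\frac{\mu_{\om,0}(X_{\om,n-1,\ep})}{\Lm^n_{\om,\ep}}\to1
\qquad\text{as }(n,\ep)\to(\infty,0).
\]
\end{lemma}

\begin{proof}
Let $f\in\{\ind,\phi_{\om,0}\}$. Take $A$ to be the whole fiber in \eqref{eq:dual} and insert \eqref{eq:spec}. Since $\nu_{\sg^n\om,0}(\phi_{\sg^n\om,\ep})=1$, (R3) gives
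\begin{equation}\label{eq:surv}
\left|\frac1{\Lm^n_{\om,\ep}}\int_{X_{\om,n-1,\ep}}f\,d\nu_{\om,0}-\nu_{\om,\ep}(f)\right|
\le\alpha_\om(n)\|f\|_{\cB_\om}.
\end{equation}
Since $\nu_{\om,0}(f)=1$ and $0\le f\le K_\om\phi_{\om,0}$, the integral differs from $1$ by at most $K_\om\sum_{j<n}p_{\sg^j\om,\ep}$. So for fixed $n$, both the integral and $\Lm^n_{\om,\ep}$ tend to $1$ as $\ep\to0$. Hence $\limsup_{\ep\to0}|\nu_{\om,\ep}(f)-1|\le\alpha_\om(n)\|f\|_{\cB_\om}$ for every $n$, and therefore $\nu_{\om,\ep}(f)\to1$. This includes (P7), and putting it back into \eqref{eq:surv} gives the two limits.
\end{proof}

\begin{theorem}\label{thm:open}
Assume \textup{(R1)--(R4)}. If $p_{\om,\ep}=0$, then $\lm_{\om,\ep}=\lm_{\om,0}$. If \textup{(R5)} also holds, then for $m$-a.e.\ $\om\in\Om_+$
\[
\lim_{\ep\to0}\frac{d_{\om,\ep}}{p_{\om,\ep}}=\theta_{\om,0}\in[0,1],
\]
and $\om\mapsto\theta_{\om,0}$ is measurable on $\Om_+$.
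\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:d}. For $\om\in\Om_+$, \eqref{eq:qpos} shows that $\theta_{\om,0,n}$ decreases to a limit $\theta_{\om,0}\in[0,1]$. All the hypotheses of Lemma~\ref{lem:key} have been checked, so for every $n$
\[
\limsup_{\ep\to0}\left|\frac{d_{\om,\ep}}{p_{\om,\ep}}-\theta_{\om,0}\right|
\le\rho_{\om,n}+|\theta_{\om,0,n}-\theta_{\om,0}|.
\]
It remains to see that $\liminf_n\rho_{\om,n}=0$. Put $\beta_n(\om):=K_\om\alpha_\om(n)$. By \eqref{eq:ell}, \eqref{eq:d}, (R2) and (R3), we have $\rho_{\om,n}\le K_\om\beta_n(\sg^{-n}\om)$. The function $\beta_n\circ\sg^{-n}$ has the same distribution as $\beta_n$. It therefore tends to $0$ in measure, and so almost everywhere along a subsequence. Finally, $\theta_{\om,0}$ is a limit of a sequence of measurable functions.
\end{proof}

\section{The quenched extreme value law}\label{sec:evt}

\subsection{Gumbel's law}

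Given observations $h_\om:\cJ_{\om,0}\to\mathbb R$ and thresholds $z_{\om,N}$ that increase with $N$, take the holes $H_{\om,\ep_N}:=\{h_\om>z_{\om,N}\}$. Then
\[
X_{\om,N-1,\ep_N}=\{x:h_{\sg^j\om}(T^j_\om x)\le z_{\sg^j\om,N}\text{ for }0\le j<N\}.
\]
The scaling condition of \cite{AFGTV} is the following.
\begin{itemize}
\item[(S)] For a.e.\ $\om$, $Np_{\om,\ep_N}=t_\om+\xi_{\om,N}$, where $0<t\in L^\infty(m)$, $\xi_{\om,N}\to0$ as $N\to\infty$, and $|\xi_{\om,N}|\le W$ for a constant $W$.
\end{itemize}
Thus $Np_{\om,\ep_N}\le M:=\|t\|_{L^\infty(m)}+W$. In particular (R4) holds, and $m(\Om_+)=1$ because $t>0$. We use the bounded case of Maker's theorem \cite{M40}.

\begin{lemma}\label{lem:maker}
Let $g_N:\Om\to\mathbb R$ be uniformly bounded measurable functions with $g_N\to g$ almost everywhere. Then for $m$-a.e.\ $\om$
\[
\frac1N\sum_{j=0}^{N-1}g_N(\sg^j\om)\to\int_\Om g\,dm,
\qquad
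\prod_{j=0}^{N-1}\Big(1-\frac{g_N(\sg^j\om)}N\Big)\to\exp\Big(-\int_\Om g\,dm\Big).
\]
\end{lemma}

\begin{proof}
Let $G_k:=\sup_{N\ge k}|g_N-g|$. Birkhoff's theorem, applied to $g$ and to each $G_k$, gives almost surely
\[
\limsup_{N\to\infty}\bigg|\frac1N\sum_{j=0}^{N-1}g_N(\sg^j\om)-\int_\Om g\,dm\bigg|\le\int_\Om G_k\,dm
\qquad\text{for all }k.
\]
The right side tends to $0$ by bounded convergence. The second limit follows from the first, since $\log(1-x)=-x+O(x^2)$.
\end{proof}

\begin{theorem}\label{thm:B}
Assume \textup{(R1)--(R3)}, \textup{(R5)} and \textup{(S)}, with $K_\om=K$ constant. Then for $m$-a.e.\ $\om$
\begin{equation}\label{eq:evl}
\begin{split}
\lim_{N\to\infty}\nu_{\om,0}(X_{\om,N-1,\ep_N})
&=\lim_{N\to\infty}\mu_{\om,0}(X_{\om,N-1,\ep_N})\\
&=\lim_{N\to\infty}\frac{\lm^N_{\om,\ep_N}}{\lm^N_{\om,0}}
=\exp\Big(-\int_\Om t_\om\theta_{\om,0}\,dm(\om)\Big).
\end{split}
\end{equation}
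\end{theorem}

\begin{proof}
Let $g_N(\om):=Nd_{\om,\ep_N}$. Then $0\le g_N\le K^2M$ by \eqref{eq:d}, and $g_N(\om)\to t_\om\theta_{\om,0}$ almost everywhere by Theorem~\ref{thm:open} and (S). Since $\Lm^N_{\om,\ep_N}=\prod_{j<N}(1-g_N(\sg^j\om)/N)$, Lemma~\ref{lem:maker} gives the last equality. Lemma~\ref{lem:surv} with $(n,\ep)=(N,\ep_N)$ gives the other two.
\end{proof}

\begin{remark}
Theorem~5.5 of \cite{AFGTV} assumes (C1$'$), (C2), (C3), (C4$'$), (C5$'$), (C7$'$), (C8) and (S), where the primes mark conditions that are uniform in $\om$. Of these, (C4$'$) gives (R3), while (C5$'$) and (C7$'$) give (R2) with the constant $K=\max(C_2,C_3)$. Conditions (R1) and (R5) follow as in Remark~\ref{rem:compare}. Theorem~\ref{thm:B} therefore contains that theorem. We have used neither (C1$'$) nor the summability and uniformity in $\om$ of the rate in (C4$'$).
\end{remark}

\begin{remark}
Lemma~5.6 of \cite{AFGTV} asserts the first limit of Lemma~\ref{lem:maker} with boundedness replaced by convergence in $L^1$. That hypothesis is not sufficient. Let $\sg$ be the shift on sequences $\om=(x_j)_{j\in\mathbb Z}$ of independent uniform variables in $[0,1]$, and let $g_N=N\ind_{\{x_0\le1/(N\log N)\}}$. Then $g_N\to0$ almost surely and in $L^1$. But the $N$th average is at least $1$ whenever $x_{N-1}\le1/(N\log N)$, and by Borel--Cantelli this almost surely happens infinitely often. The lemma is applied in \cite{AFGTV} only to bounded sequences, so those applications are unaffected.
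\end{remark}

\subsection{Removing the uniformity assumption}\label{sec:nonunif}

If $K_\om$ is unbounded, then \eqref{eq:d} no longer bounds $Nd_{\om,\ep_N}$ uniformly. However, the mass that escapes in one step never exceeds the measure of the hole, and this bound can be used instead.

\begin{theorem}\label{thm:nonunif}
Assume \textup{(R1)--(R3)}, \textup{(R5)} and \textup{(S)}. Then \eqref{eq:evl} holds for $m$-a.e.\ $\om$.
\end{theorem}

\begin{proof}
Take $\ep=\ep_N$. Write $H_j,p_j,d_j,\theta_j,K_j$ for the objects on the fiber $\sg^j\om$, and set
\[
S_j:=\mu_{\om,0}(X_{\om,j-1,\ep}),\qquad e_j:=S_{j+1}-(1-\theta_jp_j)S_j .
\]

\textbf{Step 1: Bounding $e_j$.}
Both $S_j-S_{j+1}$ and $\theta_jp_jS_j$ lie in $[0,p_j]$, so $N|e_j|\le M$. For a second bound, consider the functional $F(f):=\nu_{\sg^j\om,0}((\ind_{H_j}-d_j)f)$. By \eqref{eq:d}, it vanishes on $\phi_{\sg^j\om,\ep}$ and satisfies $|F(f)|\le2K_j^2p_j\|f\|_\infty$; also $0<\Lm^j_{\om,\ep}\le1$. So for $j\ge1$, \eqref{eq:dual} and \eqref{eq:spec} give
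\[
|S_j-S_{j+1}-d_jS_j|=\Lm^j_{\om,\ep}\,|F(Q^j_{\om,\ep}\phi_{\om,0})|\le2K_j^2p_j\,\beta_j(\om),
\]
where $\beta_j(\om)=K_\om\alpha_\om(j)$ as before. Put $\delta_N(\om):=N|d_{\om,\ep_N}-\theta_{\om,0}p_{\om,\ep_N}|$, which tends to $0$ almost everywhere by Theorem~\ref{thm:open} and (S). Then
\[
N|e_j|\le\min\big\{M,\ 2MK_j^2\beta_j(\om)+\delta_N(\sg^j\om)\big\}.
\]

\textbf{Step 2: Summing along the orbit.}
Fix an integer $k\ge1$. We have $\beta_j(\om)\le1/k$ outside a finite set of $j$ that does not depend on $N$. That set, together with $j=0$, contributes $O(1/N)$ to $\sum_j|e_j|$. Lemma~\ref{lem:maker}, applied to $\min\{M,2MK^2/k+\delta_N\}$, therefore gives
\[
\limsup_{N\to\infty}\sum_{j=0}^{N-1}|e_j|\le\int_\Om\min\{M,2MK^2/k\}\,dm .
\]
The right side tends to $0$ as $k\to\infty$. Since $S_0=1$ and $0\le1-\theta_jp_j\le1$, it follows that
\[
\bigg|S_N-\prod_{j=0}^{N-1}(1-\theta_jp_j)\bigg|\le\sum_{j=0}^{N-1}|e_j|\to0 .
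\]
By Lemma~\ref{lem:maker} with $g_N(\om)=N\theta_{\om,0}p_{\om,\ep_N}$, the product tends to $\exp(-\int_\Om t_\om\theta_{\om,0}\,dm)$. This proves the limit for $\mu_{\om,0}$, and Lemma~\ref{lem:surv} gives the other two.
\end{proof}

\end{document}
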